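\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1in]{geometry}

\newcommand{\pp}{\mathbb{P}}
\newcommand{\cc}{\mathbb{C}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\defi}[1]{\textsf{#1}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{ithm}{Theorem}
\newtheorem{icor}[ithm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}

\begin{document}

\title{Finite Hilbert stability for Brill--Noether curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that for each $r \geq 3$, apart from finitely many degrees and genera, a general Brill--Noether curve in $\pp^r$ has a GIT stable $k$th Hilbert point for every $k$ in which it has equations. Its syzygy points are stable as well. We prove the same for a general embedding of large degree of any smooth $n$-dimensional variety in $\pp^r$, where $r \geq 2n+1$.
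\end{abstract}

\section{Introduction}

The equations of degree $k$ of a projective variety $X \subset \pp^r$ form a point of a Grassmannian, its \defi{$k$th Hilbert point}. This paper concerns the problem of finite Hilbert stability: for which $k$ is this point stable under $\SL_{r+1}$? We work over $\cc$, and consider first curves of general moduli. When
\[\rho(d,g,r) = (r+1)d - rg - r(r+1) \geq 0,\]
exactly one component of $\overline{M}_g(\pp^r,d)$ dominates $\overline{M}_g$ and has nondegenerate general member. Its points are called \defi{Brill--Noether curves} (BN-curves), and for $r \geq 3$ the general one is smooth and embedded.

The classical stability theorems of Mumford \cite{mumford} and Gieseker \cite{gieseker} are asymptotic: they treat complete linear series of large degree, for the Chow point or for $k \gg 0$. For Chow stability of general curves embedded by incomplete series, see \cite{bt}. The problem for a given $k$ came to the fore with the log minimal model program for $\overline{M}_g$ \cite{hh, morrison}. Morrison and Swinarski settled examples by Gr\"obner methods \cite{ms}. Alper, Fedorchuk, and Smyth then proved that general canonical and bicanonical curves have semistable $k$th Hilbert point for all $k \geq 2$ \cite{afs}; see also \cite{fj}. The arguments of \cite{ms, afs} use special curves with many automorphisms, and so are tied to particular values of $(d,g,r)$.

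One can ask the same question about syzygies. Let $V = H^0(\O_{\pp^r}(1))$. For $0 \leq p \leq r$ and $k \geq 1$, set
\begin{align*}
M_{p,k} &= \ker\big(\textstyle\bigwedge^p V \otimes \Sym^k V \to \bigwedge^{p-1} V \otimes \Sym^{k+1} V\big) = H^0(\Omega^p_{\pp^r}(p+k)), \\
Z_{p,k}(X) &= M_{p,k} \cap \big(\textstyle\bigwedge^p V \otimes I_X(k)\big),
\end{align*}
where $I_X(k)$ is the space of forms of degree $k$ vanishing on $X$. Thus $Z_{0,k}(X) = I_X(k)$, while $Z_{1,k}(X)$ is the space of linear relations among these forms. The spaces $Z_{p,2}(X)$ are the \defi{syzygy points} studied for canonical curves by Deopurkar, Fedorchuk, and Swinarski \cite{dfs}. We call a subspace of $M_{p,k}$ \defi{stable} if it is a stable point of the Grassmannian for the action of $\SL(V)$. Our main result is:

\begin{ithm}\label{main}
For each $r \geq 3$ there is an integer $d_0$ with the following property. Let $C \subset \pp^r$ be a general BN-curve of degree $d \geq d_0$ and any genus. Then every nonzero $Z_{p,k}(C)$ is stable. Moreover, every hypersurface of least degree containing $C$ is stable.
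\end{ithm}

The point is that $d_0$ is independent of both $g$ and $k$. Since $\rho \geq 0$ bounds $g$ in terms of $d$, only finitely many pairs $(d,g)$ are left out for each $r$. We do not decide those cases, and some of them are exceptions. For example, the general space curves with $(d,g) = (5,2)$ and $(6,4)$ lie on a single quadric, which has a positive-dimensional stabilizer.

Larson's Maximal Rank Theorem \cite{mrc} says that $\Sym^k V \to H^0(\O_C(k))$ is injective or surjective for every $k$. Combined with it, Theorem~\ref{main} gives:

\begin{icor}\label{cor_main}
Let $C \subset \pp^r$ be a general BN-curve of degree $d \geq d_0$ and genus $g$. For $k \geq 2$, the $k$th Hilbert point of $C$ is a stable point of a Grassmannian of positive dimension if and only if
\[kd + 1 - g < \binom{r+k}{k}.\]
\end{icor}

Our method also applies in higher dimension. For complete linear series there are obstructions to Hilbert stability that persist for all high powers of the polarization \cite{rt}. For general embeddings in a fixed projective space there are none:

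\begin{ithm}\label{varieties}
Let $X$ be a smooth connected projective variety of dimension $n \geq 1$, let $L$ be an ample line bundle on $X$, and let $r \geq 2n+1$. There is an integer $\ell_0$ with the following property. If $\ell \geq \ell_0$ and $X$ is embedded in $\pp^r$ by $r+1$ general sections of $L^{\otimes \ell}$, then every nonzero $Z_{p,k}(X)$ is stable. Moreover, every hypersurface of least degree containing $X$ is stable.
\end{ithm}

We argue by degeneration, using limits with many moduli rather than many automorphisms. The Hilbert--Mumford criterion requires an inequality for every flag in $V$, including flags chosen in special position to the curve. We specialize so that nearly all of the degree is carried by independent translates of one fixed subvariety $B$. A flag has only $\binom{r+1}{2}$ parameters, so it is in general position with respect to all but boundedly many of the translates.

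For a fixed flag, the relevant weight is a concave function of the number of translates. We estimate it when there are few translates, and when there are enough to kill all sections, and then interpolate. This fails only in the lowest degrees, where very few sections survive. There we show directly that no equation has a point of high multiplicity. To control the number of conditions imposed by translates, we use the stationarity argument of Taveira Blomenhofer and Casarotti \cite{bc}, which goes back to \AA dlandsvik \cite{adl}.

In Section~\ref{prelim} we collect facts about weights and general translates. Section~\ref{unions} proves stability for unions of translates. The two degenerations are constructed in Sections~\ref{rnc} and~\ref{veronese}, and the theorems are deduced in Section~\ref{proofs}.

\section{Preliminaries}\label{prelim}

\subsection{Notation}
Write $G = \SL(V)$. When $p$ and $k$ are understood, we put
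\[M = M_{p,k}, \qquad Z(X) = Z_{p,k}(X), \qquad N = \dim M, \qquad e = \binom{r}{p}, \qquad K = k+p.\]
The space $M$ is a Schur module, so it is an irreducible representation of $G$. It is the space of sections of a bundle of rank $e$, and $N = e k^r/r! + O(k^{r-1})$. The \defi{rank} of a subspace $U \subset M$ \defi{on} $X$ is $\dim U - \dim (U \cap Z(X))$.

\begin{lem}\label{upper}
If $X \subset \pp^r$ is integral of dimension $n$ and degree $d$, then $\codim Z(X) \leq e d \binom{k+n}{n}$.
\end{lem}
\begin{proof}
Choose a basis $x_0, \ldots, x_r$ of $V$ with $x_0|_X \neq 0$. An element of $M$ has the form $\sum_J x_J \otimes F_J$, where the $x_J$ are the basic $p$-fold wedge products. The equations defining $M$ express $x_0 F_J$, for $0 \in J$, in terms of the $e$ forms $F_{J'}$ with $0 \notin J'$. So the element lies in $Z(X)$ as soon as these $e$ forms vanish on $X$.

It remains to see that $h^0(\O_X(k)) \leq d\binom{k+n}{n}$. This holds for all reduced $X$ of pure dimension $n$. Indeed, it is clear if $n = 0$ or $k = 0$, and follows in general from $h^0(\O_X(k)) \leq h^0(\O_X(k-1)) + h^0(\O_{X \cap H}(k))$, with $H$ a general hyperplane.
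\end{proof}

\subsection{Weights}
A nontrivial one-parameter subgroup $\lambda$ of $G$ is diagonal in some basis $x_0, \ldots, x_r$. We rescale its weights so that
\[\lambda_0 \geq \cdots \geq \lambda_r, \qquad \sum \lambda_i = 0, \qquad \max |\lambda_i| = 1.\]
The partial sums $\lambda_0 + \cdots + \lambda_{i-1}$ form a concave function of $i$. It vanishes at $i = 0$ and $i = r+1$, and is at least $1$ at $i = 1$ or at $i = r$. Consequently
\begin{equation}\label{partial}
\lambda_0 + \cdots + \lambda_n \geq \frac{1}{r} \quad \text{for } 0 \leq n < r, \qquad \text{and in particular} \quad \lambda_r \leq -\frac{1}{r}.
\end{equation}

The weights of $\lambda$ on $M$ lie in $[-K, K]$. Let $M_{\geq a}$ be the span of the eigenvectors of weight at least $a$. This filtration depends only on the numbers $\lambda_i$ and the flag $\langle x_0 \rangle \subset \langle x_0, x_1 \rangle \subset \cdots$. For $W \subset M$, let $\wt(W)$ be the sum of the weights of the induced filtration on $W$. By the Hilbert--Mumford criterion, $W$ is stable if and only if $\wt(W) < 0$ for all $\lambda$. Define
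\[\Phi(W) = \int_{-K}^{K} \dim \frac{M_{\geq a} + W}{W} \, da.\]
Since $\wt(M) = 0$, we have
\begin{equation}\label{phi}
\Phi(W) = K \cdot \codim W - \wt(W).
\end{equation}
Two properties are immediate from the definition. First, $\Phi(W) \geq \Phi(W')$ if $W \subset W'$. Second, if eigenvectors of weights $w_1, w_2, \ldots$ are linearly independent modulo $W$, then $\Phi(W) \geq \sum (K + w_i)$.

\subsection{General translates}
The next lemma is the stationarity argument of \cite{bc}. We include a proof, since we also need it for a group that is not reductive.

\begin{lem}\label{stationary}
Let $U$ be a finite-dimensional representation of a connected linear algebraic group $P$, and let $Z \subset U$ be a subspace. Write $T_m = g_1 Z \cap \cdots \cap g_m Z$, for general $g_i \in P$, and $T_0 = U$.
\begin{enumerate}
\item For any fixed subspace $U_0 \subset U$, the function $m \mapsto \dim U_0 - \dim(U_0 \cap T_m)$ is concave.
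\item Let $c \geq 1$ be an integer such that $\dim (U' + Z)/Z \geq c$ for every nonzero $P$-invariant subspace $U'$. Then $T_m = 0$ for $m \geq \dim U / c + c$.
\item If $U$ is irreducible and $c = \codim Z \geq 1$, then $\codim T_m = mc$ whenever $mc + c^2 \leq \dim U$.
\end{enumerate}
\end{lem}
\begin{proof}
The increment from $m-1$ to $m$ of the function in (1) is the dimension of the image of $U_0 \cap T_{m-1}$ in $U/gZ$, for $g$ general. This is nonincreasing in $m$, which proves (1).

Now take $U_0 = U$. After translating by $g^{-1}$, the increment is $a_m = \dim (T_{m-1} + Z)/Z$. Suppose that $a_m = a_{m+1}$. Then $T_{m-1} + Z = T_m + Z$. As $T_m$ is symmetric in the $g_i$, the space $T_{m-1} + Z$ does not change when one $g_i$ is replaced by another general element. It is therefore a fixed subspace $A$, independent of the general tuple $(g_i)$. Applying this to the tuple $(g^{-1} g_i)$ shows that $T_{m-1} \subset gA$ for general $g$, and hence for all $g \in P$. So the invariant subspace $U' = \bigcap_{g} gA$ contains $T_{m-1}$, and $U' + Z = A$. Thus $\dim (U' + Z)/Z = a_m$.

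Under the hypothesis of (2), it follows that $a_{m+1} < a_m$ whenever $a_m < c$ and $T_{m-1} \neq 0$. Hence there are fewer than $c$ such indices $m$. There are at most $\dim U/c$ indices with $a_m \geq c$, and (2) follows. In the situation of (3), let $m$ be the first index with $a_m < c$. Then $\dim T_{m-1} < c^2$, so $\dim U < mc + c^2$.
\end{proof}

Let $B \subset \pp^r$ be a subscheme, defined over a countable subfield $F_0 \subset \cc$. We call $g_1 B \cup \cdots \cup g_m B$ a \defi{very general union of translates} if $(g_1, \ldots, g_m)$ is a generic point of $G^m$ over $F_0$.

\begin{lem}\label{discard}
Given a very general union of translates of $B$ and any complete flag in $V$, there is a field $F_1 \supset F_0$, over which a basis adapted to the flag is defined, with the following property. After discarding at most $\binom{r+1}{2}$ of the $g_i$, the others form a generic tuple over $F_1$.
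\end{lem}
\begin{proof}
Let $F_1$ be the field of definition of the flag over $F_0$. Its transcendence degree over $F_0$ is at most $\binom{r+1}{2}$. Therefore
\[\sum_{i=1}^m \Big( \dim G - \operatorname{trdeg}\big(F_1(g_1, \ldots, g_i) / F_1(g_1, \ldots, g_{i-1})\big) \Big) \leq \binom{r+1}{2}.\]
Discard the indices whose terms are positive.
\end{proof}

\section{Stability for Unions of Translates}\label{unions}

In this section $n \geq 1$ and $r \geq 2n+1$. Our goal is the following.

\begin{prop}\label{key}
There is a constant $\eta > 0$, depending only on $r$, with the following property. Let $B \subset \pp^r$ be reduced of pure dimension $n$ and degree $D$, and let $d$ be sufficiently large in terms of $B$. Let $Y$ be a very general union of at least $(1 - \eta)d/D$ translates of $B$. Then for all $p$ and $k$:
\begin{enumerate}
\item Every nonzero subspace $W \subset Z_{p,k}(Y)$ of codimension at most $ed\binom{k+n}{n}$ in $M_{p,k}$ is stable.
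\item If $\binom{k-1+r}{r} \leq d\binom{k-1+n}{n}$, then every nonzero element of $I_Y(k)$ is stable.
\end{enumerate}
\end{prop}

Fix $B$, and a basis $x_0, \ldots, x_r$ with weights $\lambda_i$ as above. Let $Y_m$ be a union of $m$ translates of $B$ that are general with respect to this basis, and write $\Phi(m) = \Phi(Z(Y_m))$. Put
\[\beta = \frac{eDk^n}{n!} \qquad \text{and} \qquad \nu = \frac{N}{\beta} = (1 + o(1)) \frac{n!}{r! \, D} k^{r-n}.\]
Here and below, $o(1)$ refers to the limit $k \to \infty$ with $r$ and $B$ fixed. All estimates are uniform in $m$, $p$, and $\lambda$. One should think of $\beta$ as the number of conditions imposed by one translate, and of $\nu$ as the number of translates needed to kill $M$. Since $r > 2n$, we have $\beta = o(\nu)$.

\begin{lem}\label{concave}
The function $\Phi(m)$ is concave, and $\Phi(m_1) = KN$ for some $m_1 = (1 + o(1))\nu$.
\end{lem}
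\begin{proof}
We have $Z(Y_m) = \bigcap g_i Z(B)$. So $\Phi(m)$ is an integral of functions that are concave by Lemma~\ref{stationary}(1). By Serre vanishing and Riemann--Roch, $c = \codim Z(B)$ equals $(1 + o(1))\beta$. As $M$ is irreducible, Lemma~\ref{stationary}(2) gives $Z(Y_m) = 0$ for $m \geq N/c + c = (1+o(1))\nu$. Finally, $\Phi(0\text{-subspace}) = KN$ by \eqref{phi}.
\end{proof}

Next we show that a small number of translates gives a definite margin. Set $\gamma = 1/(2r^2)$. Fix $\delta \in (0,1)$, depending only on $r$, so that
\[(1 - \delta)^r \Big(1 + \frac{1 - \delta}{r^2} - \delta\Big) > 1 + \gamma,\]
and set $\theta = \delta^r/2$.

\begin{lem}\label{few}
For $k$ large and $m \leq \theta\nu$, we have $\Phi(m) \geq (1 + \gamma) K m \beta$.
\end{lem}
\begin{proof}
Let $j = \lfloor \delta k \rfloor$, and let $\Lambda \simeq \pp^{r-n}$ be the subspace $x_0 = \cdots = x_{n-1} = 0$. Then $\Gamma = Y_m \cap \Lambda$ consists of $mD$ distinct points. We claim that they impose independent conditions on forms of degree $j$.

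By semicontinuity, we may check this for $g_i = h_i g$, with $g \in G$ general and the $h_i$ general in the stabilizer of $\Lambda$. Then $\Gamma$ is a union of general translates in $\Lambda$ of a single set of $D$ points. That set imposes $D$ conditions on the irreducible representation $H^0(\O_\Lambda(j))$, once $j \geq D - 1$. Moreover,
\[mD \leq \theta \nu D \leq \Big(\frac12 + o(1)\Big) \frac{j^{r-n}}{(r-n)!},\]
so $mD + D^2 \leq h^0(\O_\Lambda(j))$ for $k$ large. The claim follows from Lemma~\ref{stationary}(3).

Choose monomials $\mu_1, \ldots, \mu_{mD}$ of degree $j$ that restrict to a basis of $H^0(\O_\Gamma(j))$. The projection $(x_0 : \cdots : x_n) \colon Y_m \to \pp^n$ is finite of degree $mD$, and $\Gamma$ is a reduced fiber of it. So the $\mu_i$ restrict to a basis on the general fiber too. They are therefore linearly independent on $Y_m$ over $\cc[x_0, \ldots, x_n]$.

For each of the $e$ subsets $J \subset \{1, \ldots, r\}$ of size $p$, let $\omega_J \in M_{p,1}$ be the Koszul differential of $x_0 \wedge x_J$. The coefficient of $x_J$ in $\sum_{J'} \omega_{J'} F_{J'}$ is $x_0 F_J$, and $x_0$ vanishes on no component of $Y_m$. Hence the eigenvectors
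\[\omega_J \, \mu_i \, x^\alpha \in M, \qquad x^\alpha \text{ a monomial of degree } h = k - 1 - j \text{ in } x_0, \ldots, x_n,\]
are linearly independent modulo $Z(Y_m)$. Their number is
\[e \cdot mD \cdot \binom{h+n}{n} = (1 + o(1)) (1 - \delta)^n m\beta.\]
By symmetry and \eqref{partial}, the average weight of the $x^\alpha$ is $h(\lambda_0 + \cdots + \lambda_n)/(n+1) \geq h/r^2$. The weight of $\omega_J \mu_i$ is at least $-(j + p + 1)$. Summing over these eigenvectors,
\[\Phi(m) \geq (1 + o(1)) (1 - \delta)^n \Big(1 + \frac{1-\delta}{r^2} - \delta\Big) K m \beta.\]
We conclude by the choice of $\delta$.
\end{proof}

At the other extreme, no surviving section has nonnegative weight. Set $\epsilon = \frac12 (2r)^{-r}$.

\begin{lem}\label{many}
For $k$ large and $m \geq (1 - \epsilon)\nu$, we have $Z(Y_m) \cap M_{\geq 0} = 0$.
\end{lem}
\begin{proof}
Let $\sum x_J \otimes F_J$ lie in the intersection. Each $F_J$ vanishes on $Y_m$, and each of its monomials has weight at least $-p$. If such a monomial has exponent $a$ in $x_r$, then \eqref{partial} gives $-p \leq (k - a) - a/r$. For $k$ large this implies
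\[k - a \geq \frac{k - rp}{r+1} \geq \frac{k}{2r}.\]
So $F_J$ lies in the space $U$ of forms of degree $k$ with multiplicity at least $k/(2r)$ at the point $o = (0 : \cdots : 0 : 1)$. We have
\[\dim U = (1 - 2\epsilon + o(1)) \frac{k^r}{r!},\]
and we must show that no nonzero element of $U$ vanishes on $Y_m$.

Let $P \subset G$ be the stabilizer of $o$. By semicontinuity we may take $g_i = h_i g$, with $g \in G$ general and $h_i \in P$ general. Any nonzero $P$-invariant subspace $U' \subset U$ contains a nonzero vector fixed by the unipotent radical of $P$, that is, a form in $x_0, \ldots, x_{r-1}$. These forms are an irreducible representation of $P$, so $U'$ contains all of them.

Since $n \leq r - 2$, projection from $o$ maps $gB$ birationally onto its image. The rank of $U'$ on $gB$ is thus at least the value at $k$ of the Hilbert function of this image, which is $c = (1 + o(1)) D k^n/n!$. By Lemma~\ref{stationary}(2), the space $U$ is killed by
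\[\frac{\dim U}{c} + c = (1 - 2\epsilon + o(1))\nu\]
translates. For $k$ large this number is less than $m$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{key}]
Let $\kappa = \gamma\theta\epsilon/2$. Choose $\eta > 0$ with $2\eta < \epsilon$ and $(1 + \kappa)(1 - 2\eta) > 1$.

Let $\lambda$ be any one-parameter subgroup. By Lemma~\ref{discard}, after discarding at most $\binom{r+1}{2}$ translates, $Y$ contains a union $Y_m$ that is general with respect to a basis adapted to the flag of $\lambda$. For $d$ large, we have
\begin{equation}\label{mD}
mD \geq (1 - 2\eta) d.
\end{equation}

A nonzero element of $M$ does not vanish on a general translate of $B$, so $Z(Y_m) = 0$ when $m \geq N$. In both parts of the proposition we may assume $Z(Y) \neq 0$, and hence $N > m$. By taking $d$ large, we may therefore assume that $k$ exceeds any given bound depending on $B$. Write $\xi = m/\nu$.

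We first prove (1). If $\xi \geq 1 - \epsilon$, then $W \cap M_{\geq 0} = 0$ by Lemma~\ref{many}, so $\wt(W) < 0$. Suppose now that $\xi < 1 - \epsilon$. We claim that
\begin{equation}\label{margin}
\Phi(m) \geq (1 + \kappa) K m \beta = (1 + \kappa) K N \xi.
\end{equation}
For $\xi \leq \theta$ this follows from Lemma~\ref{few}. Otherwise, we apply concavity between $\lfloor \theta\nu \rfloor$ and $m_1$. Lemmas~\ref{concave} and~\ref{few} give
\[\frac{\Phi(m)}{KN} \geq \frac{1 - \xi}{1 - \theta} (1 + \gamma)\theta + \frac{\xi - \theta}{1 - \theta} - o(1) \geq \xi + \gamma\theta(1 - \xi) - o(1) \geq \xi + \kappa,\]
which proves \eqref{margin}. On the other hand, \eqref{mD} yields
\[\codim W \leq ed\binom{k+n}{n} \leq \frac{1 + o(1)}{1 - 2\eta} \, m\beta < (1 + \kappa) m\beta.\]
Since $W \subset Z(Y_m)$, we obtain $\Phi(W) \geq \Phi(m) > K \cdot \codim W$. By \eqref{phi}, this says $\wt(W) < 0$.

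In (2), the hypothesis implies $d \geq (1 - o(1)) \nu D$. Hence $\xi \geq 1 - 2\eta - o(1) \geq 1 - \epsilon$ by \eqref{mD}. By Lemma~\ref{many}, every nonzero element of $I_Y(k)$ contains a monomial of negative weight. As $\lambda$ was arbitrary, every such element is stable.
\end{proof}

We will use the proposition in the following form.

\begin{defin}
Let $\cH$ be an irreducible flat family of integral subvarieties of $\pp^r$, and let $Y \subset \pp^r$ be reduced. We say that $\cH$ \defi{degenerates onto} $Y$ if every dense open subset of $\cH$ contains a one-parameter family $\{X_t\}_{t \neq 0}$ such that
\[\lim_{t \to 0} I_{X_t}(k) \subset I_Y(k) \quad \text{for all } k.\]
\end{defin}

\begin{cor}\label{criterion}
Let $B$, $d$, and $Y$ be as in Proposition~\ref{key}. Suppose that a family $\cH$ of varieties of dimension $n$ and degree $d$ degenerates onto $Y$. Then for a general member $X$ of $\cH$, every nonzero $Z_{p,k}(X)$ is stable, and so is every hypersurface of least degree containing $X$.
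\end{cor}
\begin{proof}
Fix $p$ and $k$, and choose $X_t$ in the open set where $\dim Z_{p,k}$ is minimal. The limit of $Z_{p,k}(X_t)$ is a subspace of $Z_{p,k}(Y)$. By Lemma~\ref{upper} and Proposition~\ref{key}(1), it is zero or stable. Stability is an open condition, so the same holds for $Z_{p,k}(X)$ when $X$ is general.

If $k$ is the least degree of an equation of the general $X$, then $I_X(k-1) = 0$. Lemma~\ref{upper} then gives the hypothesis of Proposition~\ref{key}(2). The condition that all nonzero elements of a subspace be stable is also open, which proves the second assertion.

It remains to find one dense open set that works for all $k$. Let $\operatorname{Hilb}$ be the Hilbert scheme containing the members of $\cH$. By uniform regularity, for all $k$ beyond some bound and all $p$, the assignment $X \mapsto Z_{p,k}(X)$ is an equivariant morphism from $\operatorname{Hilb}$ to a Grassmannian. Fix a maximal torus $T \subset G$; it has finitely many fixed points on $\operatorname{Hilb}$. The weight polytope of $Z_{p,k}(gX)$ is the convex hull of the weights attached to those fixed points that lie in the closure of $T \cdot gX$. So for these $k$, stability of $Z_{p,k}(X)$ depends only on which sets of fixed points arise in this way as $g$ ranges over $G$. This finite datum is a constructible function of $X$, hence is constant on a dense open subset of $\cH$. Only finitely many other $k$ remain.
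\end{proof}

\section{Degeneration with Rational Normal Curves}\label{rnc}

We build BN-curves by attaching rational normal curves, a technique of Sernesi \cite{sernesi}. The new feature is that a few auxiliary curves let us put a large piece of the result in arbitrary position, even when $\rho = 0$.

\begin{lem}\label{attach}
Let $f \colon C \to \pp^r$ be a stable map obtained from a rational normal curve of degree $r$ by successively gluing on
\begin{itemize}
\item rational normal curves of degree $r$, each at between $1$ and $r+2$ points, and
\item lines, each at $1$ or $2$ points.
\end{itemize}
Then $f$ is a BN-curve.
\end{lem}
\begin{proof}
The restriction of $T_{\pp^r}$ to a rational normal curve is $\O_{\pp^1}(r+1)^{\oplus r}$, and its restriction to a line is $\O(2) \oplus \O(1)^{\oplus (r-1)}$. These have no $H^1$ after twisting down by the gluing points. By induction on the number of components, $H^1(f^* T_{\pp^r}) = 0$. So $f$ extends to every deformation of $C$. It is nondegenerate, and hence lies in the Brill--Noether component.
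\end{proof}

Given an integer $u \geq 1$, fix a rational normal curve $R_0$. Let $B_u$ be the union of $R_0$ and $u$ further distinct rational normal curves, which meet $R_0$ at disjoint sets of $r+2$ points. It has degree $r(u+1)$.

\begin{prop}\label{bn_degeneration}
Suppose $\rho(d,g,r) \geq 0$, and write $d = r(a+1) + b$ with $0 \leq b < r$. Let $m = \lfloor a/(u + r + 3) \rfloor$. For any $g_1, \ldots, g_m \in G$, there is a BN-curve of degree $d$ and genus $g$ whose image contains $g_1 B_u \cup \cdots \cup g_m B_u$.
\end{prop}
\begin{proof}
Start with a rational normal curve $C_0$. For each $i$, perform the following three steps.
\begin{enumerate}
\item Choose general points $y_1, \ldots, y_{r+2}$ on $g_i R_0$. Each $y_j$, together with $r+2$ general points of $C_0$, forms a set of $r+3$ points in linear general position. Let $A_j$ be the rational normal curve through this set, and glue it to $C_0$ at the $r+2$ chosen points.
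\item Glue $g_i R_0$ to the curves $A_1, \ldots, A_{r+2}$ at the points $y_1, \ldots, y_{r+2}$.
\item Glue each of the other $u$ components of $g_i B_u$ to $g_i R_0$ at its $r+2$ points.
\end{enumerate}
This uses $u + r + 3$ rational normal curves for each $i$. Finally, attach to $C_0$ another $a - m(u+r+3)$ rational normal curves, each at $r+2$ general points, and $b$ general secant lines. We perform no gluing at any other points where the images happen to meet.

The resulting stable map has degree $d$ and genus $(r+1)a + b$. This is at least $g$, because $\rho \geq 0$ is equivalent to $g \leq (r+1)a + b + b/r$. Now undo gluings one at a time, always keeping at least one of those by which each component was attached. The image does not change, and the genus takes every value down to $0$. When it equals $g$, Lemma~\ref{attach} shows that we have the required BN-curve.
\end{proof}

\section{Degeneration with Veronese Varieties}\label{veronese}

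In this section $X$, $L$, and $r$ are as in Theorem~\ref{varieties}. We rescale near many points of $X$ at once, as in the deformation to the normal cone. For curves, this produces the rational tails used by Ballico and Ellia \cite{be}. The input is the asymptotic theorem of Alexander and Hirschowitz.

\begin{thm}[{\cite[Theorem 1.1]{ah}}]\label{fat}
Given $X$, $L$, and $u$, there is an $\ell_1$ such that for all $\ell \geq \ell_1$, and every general union $\Sigma \subset X$ of fat points of multiplicity at most $u+1$, the map $H^0(L^{\otimes \ell}) \to H^0(L^{\otimes \ell}|_\Sigma)$ is injective or surjective.
\end{thm}

For $u$ large, let $\varphi = (\varphi_0, \ldots, \varphi_r)$ be a general tuple of polynomials of degree at most $u$ in $z = (z_1, \ldots, z_n)$. The closure of its image is a general projection $V_u \subset \pp^r$ of a Veronese variety, of dimension $n$ and degree $u^n$.

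\begin{prop}\label{ver_degeneration}
Let $\ell$ be large, and let $m = \lfloor h^0(L^{\otimes \ell}) / \binom{u+n}{n} \rfloor$. For any $g_1, \ldots, g_m \in G$, the family of embeddings of $X$ by $r+1$ sections of $L^{\otimes \ell}$ degenerates onto $g_1 V_u \cup \cdots \cup g_m V_u$.
\end{prop}
\begin{proof}
Choose general points $p_1, \ldots, p_m \in X$. At each of them, choose local coordinates $z$ and a trivialization of $L$. Let $\varphi^{(i)}$ be the tuple $g_i\varphi$, which parameterizes $g_i V_u$.

By Theorem~\ref{fat}, sections of $L^{\otimes \ell}$ can be given arbitrary $u$-jets at all the $p_i$. The expression $t^u \varphi^{(i)}(z/t)$ is a polynomial in $t$ and $z$, of degree at most $u$ in $z$. So there is an $(r+1)$-tuple $s'_t$ of sections, polynomial in $t$, whose $u$-jet at $p_i$ is $t^u \varphi^{(i)}(z/t)$ for every $i$. Put
\[s_t = s'_t + t^{u+1} \sigma,\]
where $\sigma$ is a general tuple of sections. Then for all but finitely many $t$, the tuple $s_t$ lies in any prescribed dense open set. Near $p_i$ we have
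\[t^{-u} s_t(tz) = \varphi^{(i)}(z) + O(t).\]
Suppose $F_t$ is a family of forms vanishing on the image of $s_t$, with limit $F_0$. Substituting this expression and letting $t \to 0$ gives $F_0(\varphi^{(i)}(z)) = 0$. So $F_0$ vanishes on $g_i V_u$.
\end{proof}

\section{Proofs of the Main Theorems}\label{proofs}

Let $\eta$ be the constant of Proposition~\ref{key}. It does not depend on $B$, which we are therefore free to choose.

\subsection{Proof of Theorem~\ref{main}}
Take $n = 1$. Choose $u$ with $(u+1)/(u+r+3) > 1 - \eta$, and let $B = B_u$. For the integer $m$ of Proposition~\ref{bn_degeneration}, which does not depend on $g$,
\[\lim_{d \to \infty} \frac{m \deg B}{d} = \frac{u+1}{u+r+3} > 1 - \eta.\]
That proposition gives a BN-curve whose image contains a very general union $Y$ of $m$ translates of $B$. The Brill--Noether component is irreducible, so this stable map is a limit of curves from any dense open subset. A limit of forms vanishing on those curves vanishes on its image. Thus the family of smooth embedded BN-curves degenerates onto $Y$. Corollary~\ref{criterion} now applies for all $d$ beyond a bound depending only on $r$. \qed

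\subsection{Proof of Corollary~\ref{cor_main}}
For $k \geq 2$, the bundle $\O_C(k)$ is nonspecial by the Gieseker--Petri theorem, so it has $kd + 1 - g$ sections. By \cite{mrc}, the space $I_C(k)$ is nonzero exactly when $kd + 1 - g < \binom{r+k}{k}$. In that case it is stable by Theorem~\ref{main}. \qed

\subsection{Proof of Theorem~\ref{varieties}}
Choose $u$ large enough that $u^n > (1 - \eta) \, n! \binom{u+n}{n}$, and let $B = V_u$. The embedded variety has degree $d = \ell^n L^n$, and $h^0(L^{\otimes \ell})$ is asymptotic to $d/n!$. For the integer $m$ of Proposition~\ref{ver_degeneration}, we therefore have
\[\lim_{\ell \to \infty} \frac{m \deg B}{d} = \frac{u^n}{n! \binom{u+n}{n}} > 1 - \eta.\]
For $\ell$ large, the theorem follows from Proposition~\ref{ver_degeneration} and Corollary~\ref{criterion}. \qed

\begin{thebibliography}{99}

\bibitem{adl} B.~\AA dlandsvik, Varieties with an extremal number of degenerate higher secant varieties, \emph{J. Reine Angew. Math.} 392 (1988).

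\bibitem{ah} J.~Alexander and A.~Hirschowitz, An asymptotic vanishing theorem for generic unions of multiple points, \emph{Invent. Math.} 140 (2000).

\bibitem{afs} J.~Alper, M.~Fedorchuk, and D.~I.~Smyth, Finite Hilbert stability of (bi)canonical curves, \emph{Invent. Math.} 191 (2013).

\bibitem{be} E.~Ballico and Ph.~Ellia, On degeneration of projective curves, in \emph{Algebraic geometry---open problems}, Lecture Notes in Math. 997, Springer, 1983.

\bibitem{bt} L.~Brambila-Paz and H.~Torres-L\'opez, On Chow stability for algebraic curves, \emph{Manuscripta Math.} 151 (2016).

\bibitem{dfs} A.~Deopurkar, M.~Fedorchuk, and D.~Swinarski, Toward GIT stability of syzygies of canonical curves, \emph{Algebr. Geom.} 3 (2016).

\bibitem{fj} M.~Fedorchuk and D.~Jensen, Stability of 2nd Hilbert points of canonical curves, \emph{Int. Math. Res. Not.} (2013).

\bibitem{gieseker} D.~Gieseker, \emph{Lectures on moduli of curves}, Tata Institute of Fundamental Research, 1982.

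\bibitem{hh} B.~Hassett and D.~Hyeon, Log minimal model program for the moduli space of stable curves: the first flip, \emph{Ann. of Math.} 177 (2013).

\bibitem{mrc} E.~Larson, The Maximal Rank Conjecture, arXiv:1711.04906.

\bibitem{morrison} I.~Morrison, GIT constructions of moduli spaces of stable curves and maps, \emph{Surv. Differ. Geom.} 14 (2009).

\bibitem{ms} I.~Morrison and D.~Swinarski, Gr\"obner techniques for low-degree Hilbert stability, \emph{Exp. Math.} 20 (2011).

\bibitem{mumford} D.~Mumford, Stability of projective varieties, \emph{Enseign. Math.} 23 (1977).

\bibitem{rt} J.~Ross and R.~Thomas, A study of the Hilbert--Mumford criterion for the stability of projective varieties, \emph{J. Algebraic Geom.} 16 (2007).

\bibitem{sernesi} E.~Sernesi, On the existence of certain families of curves, \emph{Invent. Math.} 75 (1984).

\bibitem{bc} A.~Taveira Blomenhofer and A.~Casarotti, Nondefectivity of invariant secant varieties, arXiv:2312.12335.

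\end{thebibliography}

\end{document}
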